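# Exponentially convergent interpolation of phonons and electron-phonon interactions in metals from linear-response theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical matrix and the screened electron-phonon potential of a metal are singular functions of the phonon wave vector. This limits the accuracy of $\alpha^2F(\omega)$ obtained from a finite number $M$ of linear-response calculations. We construct an interpolation whose nodes and interpolating functions are found from the bands at the Fermi level alone. For a stable metal described in a finite analytic basis at zero smearing, we prove that the error is below $C\exp(-cM^{1/3}/\ln M)$ throughout the Brillouin zone, Kohn anomalies included. The same rate holds for the coupling constants $\lambda$ and $\lambda_{tr}$, the transition temperature and the variational resistivities. No method using $M$ wave vectors can guarantee a uniform error below $\exp(-CM^{1/3})$. Grid summation and Fourier interpolation give $\lambda$ with an error of order $M^{-2/3}$ already in a one-band model. All results are analytical, and no numerical test is reported.

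## I. INTRODUCTION.

Superconductivity, mass enhancement and resistivity in a conventional metal are governed by the electron-phonon interaction (EPI) averaged over the Fermi surface. Density-functional linear-response theory gives this interaction from first principles [1–3]. Each phonon wave vector $\mathbf q$ requires its own self-consistent calculation, so the number $M$ of wave vectors largely sets the cost.

Savrasov and Savrasov [1] obtained $\alpha^2F(\omega)$ for eight elemental metals by summing phonon linewidths over a uniform grid, and reached an accuracy of about 10%. They identified the $\mathbf q$ sum as their largest numerical error and estimated it at up to 7%. The difficulty persists. Wang *et al.* [4] find that a $12^3$ grid is not fully converged for Pb. They improve the sampling with unions of grids, but give no convergence rate.

The usual alternative is Fourier interpolation, applied to the matrix elements in a Wannier or atomic basis or to the induced potential [5–7]. It converges rapidly when the response is short ranged. In a metal, however, both the force constants and the screened potential have Friedel tails, which correspond to the Kohn anomalies [8]. Smearing removes the tails but changes the quantity being calculated.

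Calandra, Profeta and Mauri [9] restore the anomalies in the dynamical matrix by recalculating the electron-hole bubble on a fine grid. The screened vertex is still Fourier interpolated. The vertex can be rescreened by downfolding [10,11], which requires partially screened interactions in addition to the usual linear-response output. We know of no error bound for either scheme. Adaptive integration with polylogarithmic cost exists for a given broadened Green function [12], but it does not address the self-consistent response.

In this paper we show that the ordinary linear-response output at
$$M=O\big([\ln(1/\epsilon)\,\ln\ln(1/\epsilon)]^3\big)$$
suitably chosen wave vectors determines the phonons and the EPI everywhere to accuracy $\epsilon$. The singularities need not be located or classified. The response is analytic as a function of certain moments of the Lindhard kernel, and we interpolate in these moments.

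The proof uses the integration theory of subanalytic functions [13,14] and resolution of singularities [15]. Related coverings by analytic charts appear in Ref. 16. The selection of nodes by maximal volume is taken from Ref. 17, and the use of Kolmogorov widths for parametric equations from Ref. 18. The new elements are the interpolation kernel, the bound on its width, and the resulting error estimates.

Section II gives the scheme and states the main estimate. Section III proves it and applies it to lattice dynamics, superconductivity and transport. Section IV summarizes the results and their limits.

## II. METHOD.

We set $\epsilon_F=0$ and $\hbar=k_B=1$, and use reduced coordinates $\mathbf k\in[0,1]^3$ and $\mathbf q\in Q=[-\frac12,\frac12]^3\setminus\{0\}$. The letters $C,c$ denote positive constants, independent of $M$ and $\mathbf q$, which may change from line to line.

Let $H(\mathbf k)$ be the Kohn–Sham Hamiltonian in a finite orthonormal basis that moves with the atoms. A perturbation is a finite vector $w=(u,v)$. Here $u$ contains the mass-weighted displacements, and $v$ the expansion coefficients of the induced density and potentials. The first-order change of the Hamiltonian is $V(\mathbf k,\mathbf q)w$. A muffin-tin basis is brought to this form by symmetric orthogonalization, and $V$ then contains the incomplete-basis-set corrections of Ref. 1.

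The second-order energy is $w^\dagger E(\mathbf q)w$, with $E=E_0-\chi$ and
$$
w^\dagger\chi w=2\int d\mathbf k\sum_{jj'}L(\epsilon_{\mathbf kj},\epsilon_{\mathbf k+\mathbf qj'})\,\big|\langle\mathbf k+\mathbf q\,j'|Vw|\mathbf kj\rangle\big|^2,\qquad
L(\epsilon,\epsilon')=\frac{\theta(-\epsilon\epsilon')}{|\epsilon|+|\epsilon'|}.\tag{1}
$$
The matrix $E_0$ collects the terms without energy denominators. The Hartree potential is kept as a separate component of $v$, so the Poisson equation contributes $q^2$ rather than $1/q^2$. Stationarity in $v$ gives the induced fields $v=Xu$ and the dynamical matrix $D$:
$$
X=-E_{vv}^{-1}E_{vu},\qquad D=E_{uu}+E_{uv}X.\tag{2}
$$
These two matrices are the output of a linear-response calculation. We make four assumptions.

**(A) Analyticity.** $H$ is periodic, and $H$, $V$, $E_0$ are real-analytic near the closed domain of $(\mathbf k,\mathbf q)$.

**(B) Acoustic sum rule.** Take the uniform translations as three of the coordinates $u$, and measure $v$ from the rigidly shifted fields. The translation columns of $V$ and $E_0$ vanish at $\mathbf q=0$, and the translation block of $E_0$ is $O(q^2)$.

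Let $S$ be diagonal, equal to $|\mathbf q|$ on the translations and to 1 elsewhere. A model without acoustic branches has $S=1$. We define
$$\tilde V=VS^{-1},\quad \tilde E=S^{-1}ES^{-1},\quad \tilde X=XS^{-1},\quad \tilde D=S^{-1}DS^{-1},$$
and similarly $\tilde E_0$ and $\tilde\chi$. Equation (2) holds for the scaled matrices. By Taylor's formula, $\tilde V$ and $\tilde E_0$ are polynomials of degree at most one and two in $\hat{\mathbf q}=\mathbf q/|\mathbf q|$, with analytic coefficients.

**(C) Finite response.** The Fermi surface has zero volume and a finite density of states $N_F$. The Lindhard function $\int d\mathbf k\sum_{jj'}L$ is bounded on $Q$.

**(D) Stability.** On $Q$ we have $\|E_{vv}^{-1}\|\le C$ and $\tilde D\ge c$.

Assumption (C) excludes perfect nesting. There is no other condition on the shape of the Fermi surface. It may have many sheets, points of zero curvature and band crossings.

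We now extract from the bands the information that controls the singularities. Near a point $(\mathbf k_0,\mathbf q_0)$, call a band at $\mathbf k$ or at $\mathbf k+\mathbf q$ *active* if its energy vanishes at that point, and *remote* otherwise. In a small neighborhood all active energies are smaller in modulus than all remote ones. The active, remote occupied and remote empty subspaces have analytic orthonormal frames there. By compactness, the $(\mathbf k,\mathbf q)$ domain can be divided into finitely many equal boxes, each inside such a neighborhood.

In a given box let $h$ and $h'$ be the active blocks of $H(\mathbf k)$ and $H(\mathbf k+\mathbf q)$, with spectral projectors $\Pi_j$ and $\Pi'_{j'}$. Let $\kappa(\mathbf k,\mathbf q)$ be the list of real and imaginary parts of the entries of
$$
1,\qquad\theta(-h),\qquad\theta(-h'),\qquad\sum_{jj'}L(\epsilon_j,\epsilon'_{j'})\,\Pi_j\otimes\Pi'_{j'},\tag{3}
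$$
extended by zero outside the box. Where the sheets do not touch, these are functions of the band energies only.

The integrand of $\tilde\chi$ is a linear combination of the components of $\kappa$. Its coefficients are quadratic polynomials in $\hat{\mathbf q}$, analytic in $(\mathbf k,\mathbf q)$. For two active bands this follows from the last entry of (3), and for two remote bands the integrand is itself analytic. For active bands at $\mathbf k$ and the empty remote block $H^+$ at $\mathbf k+\mathbf q$, the band sum gives $\theta(-h)$ times the inverse of the map $Y\mapsto H^+Y-Yh$. This inverse is analytic because the two spectra are disjoint. The other mixed cases are treated in the same way.

Let $y\in[-1,1]^6$ denote $(\mathbf k,\mathbf q)$ rescaled to the box. We take the boxes so small that the above coefficients, and those of $\tilde E_0$, are holomorphic for $|y_i|\le3$. With $e(y)=(2^{-|\alpha|}y^\alpha)_{\alpha\in\mathbb N^6}\in\ell^2$, define
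$$
Z(\mathbf q)=Z_0\,(1,\hat{\mathbf q})\otimes(1,\hat{\mathbf q})\otimes\bigoplus_{\rm boxes}\int d\mathbf k\;\kappa(\mathbf k,\mathbf q)\otimes e(y).\tag{4}
$$
By (C), the constant $Z_0$ can be chosen so that $\|Z\|\le\frac12$ on $Q$. Any function holomorphic for $|y_i|\le3$ is the scalar product of $e(y)$ with a fixed square-summable vector. Therefore *every element of $\tilde E(\mathbf q)$ is a bounded linear functional of $Z(\mathbf q)$.*

Our interpolation kernel is
$$
K(\mathbf q,\mathbf q')=\frac1{1-Z(\mathbf q)\cdot Z(\mathbf q')}.\tag{5}
$$
It is given by ordinary band-structure integrals, since $e(y)\cdot e(y')=\prod_i(1-y_iy'_i/4)^{-1}$.

Let $Q'\subseteq Q$ be the set where results are wanted, for example a fine integration grid or all of $Q$. The scheme has three steps.

1. Choose $\mathbf q_1,\dots,\mathbf q_M\in Q'$ with $\det K(\mathbf q_i,\mathbf q_j)>0$. Replace a node by another point of $Q'$ whenever this multiplies the determinant by more than 4. The process stops because the determinant is bounded. If no such $M$ points exist, use the largest possible number.
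2. Perform the linear-response calculations at these nodes.
3. Solve $\sum_jK(\mathbf q_i,\mathbf q_j)\ell_j(\mathbf q)=K(\mathbf q_i,\mathbf q)$ and put
$$
\tilde D_M(\mathbf q)=\sum_i\ell_i(\mathbf q)\tilde D(\mathbf q_i),\qquad \tilde X_M(\mathbf q)=\sum_i\ell_i(\mathbf q)\tilde X(\mathbf q_i).\tag{6}
$$

The nodes and the functions $\ell_i$ depend only on the boxes and the active bands. No matrix elements, Coulomb interactions or phonon data enter them.

**Main estimate.** *Under (A)–(D), for all $M\ge2$ and all $\mathbf q\in Q'$,*
$$
\|\tilde D_M-\tilde D\|+\|\tilde X_M-\tilde X\|\le\delta_M\equiv C\exp\!\left(-\frac{cM^{1/3}}{\ln M}\right).\tag{7}
$$
*The constants do not depend on $Q'$.*

## III. RESULTS.

### a. Technicalities.

We have $K(\mathbf q,\mathbf q')=\Phi(\mathbf q)\cdot\Phi(\mathbf q')$, where
$$\Phi=1\oplus Z\oplus(Z\otimes Z)\oplus\cdots .$$
Let $d_M$ be the Kolmogorov width of $\Phi(Q)$. This is the infimum, over subspaces of dimension $M$, of the largest distance from $\Phi(\mathbf q)$ to the subspace. The aim of this subsection is to prove
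$$
d_M\le C\exp(-cM^{1/3}/\ln M).\tag{8}
$$

A set or function is (globally) *subanalytic* if it can be defined by finitely many algebraic operations, inequalities and quantifiers from analytic functions restricted to compact boxes. The eigenvalues and spectral projectors of $h$ and $h'$ are subanalytic, and hence so is $\kappa$. Besides elementary dimension theory, we use two published theorems.

*Preparation* [13; 14, Sec. 2]. Given finitely many subanalytic functions of $(x,y)$, $y\in\mathbb R$, their domain splits into finitely many subanalytic cylinders. Each is either a graph over $x$ or has intervals as fibers. On a cylinder of the second kind there is a subanalytic $y_0(x)$, whose graph misses the cylinder, such that every function equals
$$a(x)\,t^r\,U,\qquad t=|y-y_0(x)|.$$
Here $a$ is subanalytic and $r$ is rational. The factor $U$ is a function of finitely many bounded monomials $a_i(x)t^{r_i}$, analytic and of constant nonzero sign near the closure of their range.

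*Uniformization* [15]. A compact subanalytic set of dimension $d$ is the image of a compact analytic $d$-manifold under an analytic map. The map can be chosen so that each of its components is locally either zero or a monomial times a nonvanishing analytic function.

Call a Hilbert-space-valued function *admissible* if, on each piece of a finite subanalytic partition, it is a finite sum of terms
$$
s_0\,\ln s_1\cdots\ln s_m\;A(\psi).\tag{9}
$$
The scalars $s_i$ are subanalytic, and positive for $i\ge1$. The map $\psi$ is bounded and subanalytic. The vector function $A$ is analytic near the closure of the range of $\psi$.

**Lemma 1.** *$Z$ is admissible.*

*Proof.* For scalar functions, stability under integration is known [13,14]. We need the vector version and adapt that argument. The integrand in (4) is admissible. By Fubini's theorem it is enough to show that the integral over one bounded variable $y$ agrees with an admissible function of the other variables $x$ wherever it converges absolutely.

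Prepare all the $s_i$ and $\psi$ together. Graphs contribute nothing. On any other cylinder $t_-(x)<t<t_+(x)$, and after subdivision $t_-$ is either zero or positive throughout. Let $p$ be a common denominator of the exponents, and put
$$\rho_+=(t/t_+)^{1/p},\qquad\rho_-=(t_-/t)^{1/p}.$$
A bounded monomial is a bounded function of $x$ times a power of $\rho_+$ or $\rho_-$. Up to admissible scalar factors depending on $x$ alone, the integrand is thus a finite sum of terms
$$
t^r\ln^l t\;A(\psi(x),\rho_-,\rho_+),
$$
with new $A$ and $\psi$.

Cover the compact closure of the range of $(\psi,\rho_-,\rho_+)$ by finitely many small boxes centered in it. Choose them so that every $A$ has a power series converging in a larger polydisc. If a center has $\rho_+>0$ or $\rho_->0$, keep its box away from the zero of that variable. After the boxes are made disjoint, each corresponds to an interval of $t$ with subanalytic ends. There are two cases.

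(i) The center has $\rho_+>0$. Substitute $t=t_+\rho_+^p$ and $\rho_-=\sigma/\rho_+$, where $\sigma=(t_-/t_+)^{1/p}$. Apart from powers of $t_+$ and $\ln t_+$, the integrand is analytic in $(\psi,\sigma,\rho_+)$. Its integral is analytic in $\psi$, $\sigma$ and the two limits, and is therefore admissible. A center with $\rho_->0$ is treated likewise.

(ii) The center has $\rho_\pm=0$. Expand $A$ in powers $\rho_-^i\rho_+^j$ and let $\gamma=r+1+(j-i)/p$. A primitive of $t^r\rho_-^i\rho_+^j\ln^lt$ is
$$t^{r+1}\rho_-^i\rho_+^jP_\gamma(\ln t),$$
where the polynomial $P_\gamma$ solves $\gamma P_\gamma+P_\gamma'=(\ln t)^l$ and $P_0=(\ln t)^{l+1}/(l+1)$. Nonzero values of $\gamma$ satisfy $|\gamma|\ge1/p$, so the coefficients of $P_\gamma$ are bounded uniformly in $i,j$. The integrated series therefore converges in the same polydisc, and its value at a positive limit of integration is admissible.

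If the lower limit is $t=0$, the total primitive is a series in $t^\gamma\ln^{l'}t$ without a constant term. When the integral converges, this series has a finite limit at $t=0$, which must then be zero. ∎

**Lemma 2.** *Every value of $Z$ is taken by one of finitely many functions on cubes $(0,1)^d$, $d\le3$, of the form*
$$
Z_*(x)=\sum_{j}A_j(x)\prod_{i=1}^d\ln^{j_i}x_i,\qquad\|Z_*\|\le\tfrac12 .\tag{10}
$$
*The sum is finite. Each $A_j$ is analytic near the closed cube and is divisible by $x_i$ whenever $j_i>0$.*

*Proof.* Consider one piece of the partition, of dimension $d$. Let $\Gamma$ be the graph over it of the bounded map formed by all the $\psi$, $s_i/(1+|s_i|)$ and $1/(1+|s_i|)$ occurring in (9). Uniformize the closure of $\Gamma$. Cover the manifold by finitely many closed cubes $[0,1]^d$ on which the components are zero or monomials times nonvanishing analytic functions. Retain the cubes on which the map has generic rank $d$.

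The points of $\Gamma$ not reached from the interiors of these cubes form a subanalytic set of smaller dimension. We repeat the construction on that set, at most three times.

The closure of $\Gamma$ differs from $\Gamma$ by a set of dimension less than $d$. A dense subset of each retained cube is therefore mapped into $\Gamma$. On the cube $\psi$ is analytic, and each nonzero $s_i$ is a monomial with integer exponents times a nonvanishing analytic function. Substitution in (9) gives (10), possibly with poles of $A_j$ on the faces $x_i=0$. The bound $\frac12$ holds by density.

Now let $x_i\to0$ with the other variables fixed. Boundedness forces the coefficient of $x_i^a\ln^lx_i$ to vanish if $a<0$, or if $a=0$ and $l>0$. This coefficient is a polynomial in the remaining logarithms with meromorphic coefficients. These vanish separately, as continuation around the other coordinate planes shows. Hence there are no poles, and the stated divisibility holds. ∎

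We can now prove (8). Put $x_i=e^{-\tau_i}$, and for $\sigma\in[0,\infty)^d$ consider the complex polydisc
$$
|\tau_i-\sigma_i|\le\eta(1+\sigma_i).\tag{11}
$$
For small $\eta$, the values $e^{-\tau_i}$ stay within $C\eta$ of $[0,1]$, and the products $e^{-\tau_i}\tau_i^l$ are bounded. By Lemma 2, $Z_*$ is holomorphic and bounded on (11), uniformly in $\sigma$. Cauchy's estimate then allows us to decrease $\eta$ so that $\|Z_*\|\le\frac34$ there. The corresponding $\Phi_*$ is holomorphic on (11), with norm less than 2.

For real $\tau\geq 0$, Lemma 2 also gives $\|\partial\Phi_*/\partial\tau_i\|\le Ce^{-\tau_i/2}$. Replacing each $\tau_i>n$ by $n$ thus changes $\Phi_*$ by at most $Ce^{-n/2}$.

The interval $[0,n]$ is covered by $O(\ln n)$ intervals $|\tau-\sigma|\le\eta(1+\sigma)/4$. On each product of such intervals, the Taylor polynomial of degree less than $n$ approximates $\Phi_*$ within $C2^{-n}$. The coefficients of all these polynomials span a space of dimension at most $Cn^3\ln^3n$. Every $\Phi(\mathbf q)$ lies within $Ce^{-n/2}$ of this space. Taking $n\sim cM^{1/3}/\ln M$ gives (8).

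### b. Lattice-dynamical properties.

We first show that the nodes of step 1 nearly attain the width. The vector $\sum_i\ell_i(\mathbf q)\Phi(\mathbf q_i)$ is the orthogonal projection of $\Phi(\mathbf q)$ onto the span of the node vectors. Let $P(\mathbf q)$ be the norm of the remainder. Then
$$
|\ell_i(\mathbf q)|\le2,\qquad P(\mathbf q)\le2(M+1)d_M.\tag{12}
$$

Indeed, $\det K$ is the squared volume spanned by the node vectors. Replacing $\mathbf q_i$ by $\mathbf q$ multiplies this volume by at least $|\ell_i(\mathbf q)|$, and by the stopping rule the factor is at most 2. This proves the first bound.

For the second, put $\mathbf q_0=\mathbf q$ and take an $M$-dimensional subspace within distance $d$ of all $\Phi(\mathbf q_i)$, $0\le i\le M$. The $M+1$ projections onto it are linearly dependent. The vector with the largest coefficient in that dependence lies within $(M+1)d$ of the span of the others. Those others span at most twice the node volume. The volume of all $M+1$ vectors is $P(\mathbf q)$ times the node volume, so $P\le2(M+1)d$. If step 1 produced fewer than $M$ nodes, then $P=0$.

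Next we approximate the response by polynomials in $Z$. With $\beta\ge\sup\|E_{vv}\|$,
$$
E_{vv}^{-1}=\beta^{-2}E_{vv}\sum_{l\ge0}\big(1-\beta^{-2}E_{vv}^2\big)^l .\tag{13}
$$
By (D), this series converges geometrically and uniformly on $Q$. Let $F$ be an element of $\tilde D$ or $\tilde X$, and let $F_n$ be obtained by keeping $n$ terms of (13) in (2). Then $|F-F_n|\le Ce^{-cn}$.

Moreover, $F_n$ is a sum of at most $C^n$ products of at most $2n+1$ linear functionals of $Z$, each of norm at most $C$. Hence $F_n=f_n\cdot\Phi$ with $\|f_n\|\le C^n$. Using (12),
$$
\Big|F(\mathbf q)-\sum_i\ell_i(\mathbf q)F(\mathbf q_i)\Big|\le(1+2M)Ce^{-cn}+2(M+1)C^nd_M .\tag{14}
$$
Insert (8) and choose $n$ to be a sufficiently small multiple of $M^{1/3}/\ln M$. This proves the main estimate (7).

From now on $M$ is large enough that $\tilde D_M$ is uniformly positive. For $D_M=S\tilde D_MS$ we obtain
$$(1-C\delta_M)D\le D_M\le(1+C\delta_M)D .$$
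By the min-max principle, every phonon frequency has *relative* error $O(\delta_M)$. This includes the acoustic branches and the Kohn anomalies.

By (12), errors in the data at the nodes are amplified by at most $2M$. The $\mathbf k$ sums in these data also need no smearing. One can interpolate the analytic coefficients of $\kappa$ on $n^3$ Chebyshev points per box and integrate the result against $\kappa$. This changes $\tilde\chi$ by only $O(e^{-cn})$.

The rate (7) is optimal up to the logarithm. Consider any procedure, adaptive or not, that uses the bands and the linear-response output at $M$ wave vectors. Take the least $n$ with $(n+1)^3>2M+1$. There is a nonzero polynomial $R(\mathbf q)$, of degree at most $n$ in each $e^{2\pi iq_i}$ and with real coefficients, that vanishes at these wave vectors and at $\mathbf q=0$. Normalize it by $\max|R|=1$.

In a fixed complex strip, $|R(\mathbf q)R(-\mathbf q)|\le e^{C_1n}$. Add $e^{-2C_1n}R(\mathbf q)R(-\mathbf q)$ to the diagonal of the $uu$ block of $E_0$. This preserves (A)–(D) with uniform bounds, and changes neither the bands nor the data at the nodes. It changes $D$ by $e^{-2C_1n}$ at some $\mathbf q$. For one of the two metals, the procedure therefore has an error of at least $\exp(-CM^{1/3})$.

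Fourier interpolation is far from this limit. If trigonometric polynomials of degree $N$ approximate a periodic function uniformly within $O(N^{-1-\eta})$ for some $\eta>0$, that function is continuously differentiable, by Bernstein's inverse theorem [19]. A Kohn anomaly of infinite slope thus excludes any such rate on an $N^3$ grid.

### c. Superconducting properties.

Let $a=\mathbf kj$ and $b=\mathbf k+\mathbf q\,j'$ be states on the Fermi surface. The screened matrix elements form the row vector $g=\tilde gS$, where
$$\tilde g=\Big\langle b\Big|\tilde V\binom{1}{\tilde X}\Big|a\Big\rangle .$$
For a test function $\varphi$ define
$$
\lambda_{ab}[\varphi]=N_F\,gD^{-1}\varphi(D)g^\dagger=N_F\,\tilde g\tilde D^{-1/2}\varphi(Y)\tilde D^{-1/2}\tilde g^\dagger,\qquad Y=\tilde D^{1/2}S^2\tilde D^{1/2}.\tag{15}
$$
The second form follows from $S^{-1}DS=\tilde DS^2=\tilde D^{1/2}Y\tilde D^{-1/2}$. The double Fermi-surface average of (15) is
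$$2\int\frac{d\omega}{\omega}\,\alpha^2F(\omega)\,\varphi(\omega^2).$$

By (7) and (D), interpolation changes $\tilde g$, $\tilde D^{\pm1/2}$ and $Y$ by $O(\delta_M)$. A Lipschitz function of a Hermitian matrix is Lipschitz with the same constant in the Hilbert–Schmidt norm. Hence, uniformly in $a$ and $b$,
$$
\big|\lambda^{M}_{ab}[\varphi]-\lambda_{ab}[\varphi]\big|\le C\delta_M\,\big(\sup|\varphi|+{\rm Lip}\,\varphi\big).\tag{16}
$$
The norms of $\varphi$ are taken on a fixed interval containing both spectra.

With $\varphi=1$, Eq. (16) gives error $O(\delta_M)$ for $\lambda$ and for the mass enhancement of every state. It gives the same rate for $\alpha^2F(\omega)$ at any fixed resolution.

With $\varphi=\omega^2/(\omega^2+\nu^2)$, it controls the Eliashberg kernel at every Matsubara frequency $\nu$. We symmetrize the interpolated kernel in $a,b$, which preserves (16). At a fixed Matsubara cutoff and fixed $\mu^*$, the linearized gap equation, isotropic or anisotropic, defines a bounded self-adjoint operator on functions of $a$ and frequency. The top of its spectrum passes through zero at $T_c$. By (16), interpolation changes the operator, and hence the top of its spectrum, by $O(\delta_M)$. If the crossing has nonzero slope, then
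$$
|T_c^M-T_c|\le C\delta_M .\tag{17}
$$

To compare with the standard methods, take one nearest-neighbor band on the cubic lattice at low filling. Let it couple with on-site strength $g_0$ to an Einstein mode $\Omega$, and let $U$ be an on-site screening interaction. This model satisfies (A)–(D) for small $g_0$ and $U$. To leading order in $g_0$,
$$
\lambda=\frac{g_0^2}{N_F\Omega^2}\int\frac{\xi(\mathbf q)\,d\mathbf q}{[1+U\chi_0(\mathbf q)]^2},
$$
where $\xi=\int d\mathbf k\,\delta(\epsilon_{\mathbf k})\delta(\epsilon_{\mathbf k+\mathbf q})$ and $\chi_0=2\int d\mathbf k\,L$.

The Fermi surface is strictly convex. The Fourier coefficients have the standard stationary-phase forms [20]
$$
\xi_{\mathbf R}=\frac{A\sin^2\vartheta}{R^2}+O(R^{-3}),\qquad\chi_{\mathbf R}=-\frac{B\cos2\vartheta}{R^3}+O(R^{-4}).\tag{18}
$$
Here $A$ and $B$ are smooth positive functions of direction. The phase is $\vartheta=\mathbf k_F\cdot\mathbf R$, where $\mathbf k_F$ is the Fermi point, in Cartesian units, whose velocity is parallel to $\mathbf R$.

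Consider first direct summation over a shifted $N^3$ grid, with exact linewidths and $U=0$. As a function of the shift, the error has nonzero Fourier modes proportional to $\xi_{N\mathbf R}$. Its mean absolute value is therefore at least a constant times $\xi_{(N,0,0)}$. By (18), this exceeds $cN^{-2}$ for at least one of any two consecutive large $N$.

Consider next Fourier interpolation of the vertex $g_0/(1+U\chi_0)$, followed by exact integration. Averaging the interpolant over shifts gives the Fourier series truncated to the supercell $\mathcal B_N$. At first order in $U$, the mean error of $\lambda$ is then
$$
\frac{2Ug_0^2}{N_F\Omega^2}\sum_{\mathbf R\notin\mathcal B_N}\xi_{\mathbf R}\chi_{\mathbf R}
=\frac{Ug_0^2}{2N_F\Omega^2}\sum_{\mathbf R\notin\mathcal B_N}\frac{AB}{R^5}+O(N^{-3}).\tag{19}
$$
We used $-4\sin^2\vartheta\cos2\vartheta=1-2\cos2\vartheta+\cos4\vartheta$. The oscillating terms are $O(N^{-3})$ after summation by parts, because $2\mathbf k_F$ and $4\mathbf k_F$ are nonzero and lie inside the zone.

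The last sum in (19) is positive and of order $N^{-2}=M^{-2/3}$. The Friedel tail of the vertex is in phase with the nesting function, so its truncation produces a systematic error. Correcting the dynamical matrix alone, as in Ref. 9, does not remove this term. In this example both standard methods need at least of order $\epsilon^{-3/2}$ wave vectors to reach accuracy $\epsilon$.

### d. Transport properties.

The transport spectral functions of Refs. 1 and 21 are averages of $\lambda_{ab}$ with the bounded weights $v_x(a)^2$ and $v_x(a)v_x(b)$. Equation (16) therefore gives error $O(\delta_M)$ for $\lambda_{tr}$.

In the lowest-order variational approximation, the electrical and thermal resistivities involve the factors $x^2/\sinh^2x$ and $x^4/\sinh^2x$, with $x=\omega/2T$. Both are smooth functions of $\omega^2$. At any fixed $T>0$, both resistivities thus have error $O(\delta_M)$.

The same nodes serve for the higher variational orders. Take any fixed finite set of trial functions, each a bounded function on the Fermi surface times a polynomial in the energy $\epsilon$. An element of the collision matrix is an average of $\lambda_{ab}[\varphi]$. Here $\varphi$ is the $\epsilon$ integral of a polynomial in $\epsilon$ and $\omega$ multiplied by
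$$
\frac{\omega}{\sinh(\omega/2T)\,\cosh(\epsilon/2T)\,\cosh[(\epsilon+\omega)/2T]},
$$
summed over both signs of $\omega$. This sum is even and analytic in $\omega$, so it is Lipschitz in $\omega^2$, uniformly in $a,b$. If the collision matrix is nonsingular, the variational conductivities again have error $O(\delta_M)$.

## IV. CONCLUSION

We have given an interpolation of the linear-response output in metals that is built from the bands at the Fermi level. Under assumptions (A)–(D) the results are as follows: (i) the phonons and the screened potential converge as $\exp(-cM^{1/3}/\ln M)$, uniformly in $\mathbf q$ and without smearing; (ii) the same rate holds for $\lambda$, $\lambda_{tr}$, $\alpha^2F$ at fixed resolution, $T_c$ and the variational resistivities; (iii) the uniform rate is optimal up to the logarithm; (iv) grid summation and Fourier interpolation converge only algebraically even in a one-band model.

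The gain concerns the number of self-consistent calculations. The kernel and the final Fermi-surface averages still require dense sampling of the bands, and the kernel matrix becomes ill-conditioned as $M$ grows. We have not estimated $C$ and $c$ or verified the assumptions for particular materials, so the value of $M$ at which the scheme overtakes Fourier interpolation remains to be found numerically. The error of the density functional itself is not affected.

## References

1. S. Y. Savrasov and D. Y. Savrasov, Phys. Rev. B **54**, 16487 (1996); cond-mat/9604124.
2. S. Baroni, S. de Gironcoli, A. Dal Corso and P. Giannozzi, Rev. Mod. Phys. **73**, 515 (2001).
3. F. Giustino, Rev. Mod. Phys. **89**, 015003 (2017).
4. K. Wang, S. Chen, S.-W. Kim, K. Bozier, C. Pickard and B. Monserrat, arXiv:2610.27718.
5. F. Giustino, M. L. Cohen and S. G. Louie, Phys. Rev. B **76**, 165108 (2007).
6. A. Eiguren and C. Ambrosch-Draxl, Phys. Rev. B **78**, 045124 (2008).
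7. M. Buongiorno Nardelli, arXiv:2611.33473.
8. W. Kohn, Phys. Rev. Lett. **2**, 393 (1959).
9. M. Calandra, G. Profeta and F. Mauri, Phys. Rev. B **82**, 165111 (2010).
10. Y. Nomura and R. Arita, Phys. Rev. B **92**, 245108 (2015).
11. J. Berges, N. Girotto, T. Wehling, N. Marzari and S. Poncé, Phys. Rev. X **13**, 041009 (2023).
12. J. Kaye, S. Beck, A. Barnett, L. Van Muñoz and O. Parcollet, arXiv:2211.12959.
13. J.-M. Lion and J.-P. Rolin, Ann. Inst. Fourier **47**, 859 (1997); **48**, 755 (1998); G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).
14. R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011); arXiv:0911.4373.
15. E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988), Theorem 0.1 and Sec. 4. The theorems are due to H. Hironaka.
16. Y. Yomdin, J. Complexity **24**, 54 (2008); G. Binyamini and D. Novikov, Ann. of Math. **190**, 145 (2019).
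17. S. A. Goreinov and E. E. Tyrtyshnikov, Contemp. Math. **280**, 47 (2001). For the related greedy selection of kernel nodes see G. Santin and B. Haasdonk, arXiv:1612.02672.
18. A. Cohen and R. DeVore, arXiv:1502.06795.
19. R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993), Chap. 7.
20. L. M. Roth, H. J. Zeiger and T. A. Kaplan, Phys. Rev. **149**, 519 (1966).
21. P. B. Allen, Phys. Rev. B **17**, 3725 (1978).
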